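\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection.}{1em}{}

\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A linear proof of the inner cone property in two-step Carnot groups, and monotone sets in $\Heis\times\R^k$%
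\thanks{2020 Mathematics Subject Classification. Primary 53C17; Secondary 52A01.
Key words and phrases. Carnot groups. Horizontal convexity. Cone property. Monotone sets.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
We give a short proof of Morbidelli's inner cone theorem for horizontally convex sets in Carnot groups of step two. The quadratic system behind the original proof is replaced by a one-line identity, after which we only need that a surjective linear map is open.

We also give a short proof of the accompanying classification of monotone sets in $\Heis\times\R$. It works in $\Heis\times\R^k$ for every $k$.
\end{abstract}

\section{Introduction and main results}

Morbidelli~\cite{Mor} proved that in every two-step Carnot group, a horizontal segment going from the boundary of a horizontally convex set to its interior is the axis of a subRiemannian cone contained in the set. He used this fact to classify the monotone subsets of $\Heis\times\R$, where $\Heis$ is the first Heisenberg group. The purpose of this note is to give simpler proofs of both theorems.

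We work in $\G=Z\times T=\R^m\times\R^\ell$ with the law
\begin{equation}\label{law}
 (z,t)\cdot(\zeta,\tau)=\bigl(z+\zeta,\;t+\tau+Q(z,\zeta)\bigr),
\end{equation}
where $Q:Z\times Z\to T$ is a skew-symmetric bilinear map whose values span $T$. A vector $u\in Z$ is identified with the point $(u,0)$. The dot always denotes the group law, while sums and scalar multiples are those of the vector space $Z\times T$. The dilations $\delta_s(z,t)=(sz,s^2t)$, $s>0$, are automorphisms of $\G$. Concerning the open subRiemannian balls $B(x,r)$ we use only two standard facts: they generate the Euclidean topology (see~\cite{NSW}), and
\begin{equation}\label{balls}
 x\cdot\delta_s B(y,r)=B(x\cdot\delta_s y,\,sr).
\end{equation}

A set $C\subset\G$ is \emph{horizontally convex} if, whenever $u\in Z$ and both $x$ and $x\cdot u$ lie in $C$, the horizontal segment $\{x\cdot(su):0\le s\le1\}$ lies in $C$. A set $E$ is (precisely) \emph{monotone} if $E$ and its complement $E^c$ are horizontally convex. These sets are not assumed to be open, closed or measurable.

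The main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Mor}}]\label{cone}
Let $C\subset\G$ be horizontally convex, and let $P\in\overline C$ and $\xi\in Z$ satisfy $P\cdot\xi\in\Int(C)$. Then for some $\e>0$ we have
\begin{equation}\label{inclusion}
 \bigcup_{0<s\le1}B\bigl(x\cdot(s\xi),\,\e s\bigr)\subset C
 \qquad\text{for every }x\in B(P,\e)\cap\overline C .
\end{equation}
\end{theorem}

A qualitative version in $\Heis$ is due to Cheeger and Kleiner~\cite[Proposition 4.6]{CK}, and the case of M\'etivier groups to Arena, Caruso and Monti~\cite[Theorem 1.4]{ACM}. The proof of the general case in~\cite{Mor} has two parts. One part, modelled on~\cite{CK}, shows that horizontal polygonal paths with directions close to that of $\xi$ remain in $C$. We keep this idea, in a condensed form. The other part, where the difficulty lies, shows that for large $p$ the map
\[
 \Gamma:Z^p\to\G,\qquad \Gamma(u_1,\dots,u_p)=u_1\cdot u_2\cdots u_p,
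\]
is open at each point $(\eta,\dots,\eta)$. Montanari and Morbidelli return to this openness in~\cite[Proposition 5.1]{MM}, and prove in~\cite[Theorem 1.1]{MM} that it implies the cone property in any step. A related openness property of the end-point map was proved in step two by Juillet and Sigalotti~\cite{JS}.

For $p\ge2$, the differential of $\Gamma$ at $(\eta,\dots,\eta)$ has image $Z\times Q(Z,\eta)$, which is in general a proper subspace. An expansion around that point therefore leads to a quadratic system. In~\cite{Mor} it is solved by three successive eliminations, a recursive normal form for the remaining quadratic map, and an extraction of square roots.

We avoid the quadratic system altogether. Instead of the constant word $(\eta,\dots,\eta)$, we perturb a nearby \emph{palindrome} $(a_m,\dots,a_1,a_1,\dots,a_m)$ with the same sum. By symmetry, it has the same product as the constant word. Moreover $a_1,\dots,a_{m-1}$ can be taken linearly independent, however close to $\eta$ they are. There is then an affine subspace through the palindrome on which $\Gamma$ is \emph{exactly affine and onto}. The only computation needed is~\eqref{identity} below.

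The cancellation of commutators in a symmetric product is classical; it underlies Strang's splitting~\cite{Strang}. The existence of regular points of $\Gamma$ near the constant word, with the same image, is the condition (FH) of Jean, Sigalotti and Socionovo~\cite{JSS}, who deduce it from openness. Here we write such points down and obtain openness from them.

Our second result concerns the group $\Heis\times\R^k$. Its points are $(z,u,t)\in\R^2\times\R^k\times\R$, and, writing $z=(x,y)$, its law is
\begin{equation}\label{product}
 (z,u,t)\cdot(z',u',t')=\bigl(z+z',\;u+u',\;t+t'+2(yx'-xy')\bigr).
\end{equation}

\begin{theorem}\label{monotone}
Let $k\ge1$ and let $E$ be a nonempty proper monotone subset of $\Heis\times\R^k$. Then $\Int(E)$ and $\Int(E^c)$ are the two open half-spaces bounded by a hyperplane.
\end{theorem}

For $k=1$ this is~\cite[Theorem 1.2]{Mor}, proved there through a local and then a global analysis of intrinsic graphs. For measurable sets that case also follows from the work of Morbidelli and Rigot~\cite{MR}. The extension to $k>1$ is suggested, without proof, in~\cite[Section~4]{Mor}. Like these papers, we start from the classification in $\Heis$ by Cheeger and Kleiner. We transfer it by placing a pair of points in a coset of a Heisenberg subgroup. This device was used by Naor and Young~\cite{NY} in the higher Heisenberg groups, and in~\cite[Proposition 3.1]{Mor}, where it is credited to Monti, in M\'etivier groups. We observe that it also works in $\Heis\times\R^k$, provided that one uses all the tilted cosets $\{u=Lz+c\}$.

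Theorem~\ref{cone} is proved in Section~\ref{sec:cones} and Theorem~\ref{monotone} in Section~\ref{sec:monotone}. The two sections are independent.

\section{Palindromes and cones}\label{sec:cones}

\subsection{Products close to a palindrome}

\begin{lemma}\label{open}
Let $U\subset Z$ be an open neighborhood of a vector $\eta$. Then the products $u_1\cdots u_{2m}$ with all factors in $U$ cover a neighborhood of $(2m\eta,0)$ in $\G$.
\end{lemma}

\begin{proof}
By~\eqref{law} and skew-symmetry, for all $a,w\in Z$ and $(z,t)\in\G$,
\begin{equation}\label{identity}
 (a+w)\cdot(z,t)\cdot(a-w)=\bigl(z+2a,\;t+2Q(w,z+a)\bigr).
\end{equation}
Apply this $m$ times, starting from $(z,t)=(0,0)$. With $b_j:=a_j+2\sum_{i<j}a_i$, we get
\begin{equation}\label{nested}
 (a_m+w_m)\cdots(a_1+w_1)\cdot(a_1-w_1)\cdots(a_m-w_m)
 =\Bigl(2\sum_{j\le m}a_j,\;2\sum_{j\le m}Q(w_j,b_j)\Bigr).
\end{equation}

Fix linearly independent vectors $a_1,\dots,a_{m-1}\in U$, so close to $\eta$ that the vector $a:=m\eta-\sum_{j<m}a_j$ also lies in $U$. Take $a_m=a+\zeta$ and $w_m=0$. For small $\zeta,w_1,\dots,w_{m-1}$, all the factors in~\eqref{nested} lie in $U$, and their product is
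\begin{equation}\label{affine}
 (2m\eta,0)+2\Bigl(\zeta,\;\sum_{j<m}Q(w_j,b_j)\Bigr).
\end{equation}
The vectors $b_1,\dots,b_{m-1}$ are fixed and linearly independent; complete them to a basis of $Z$. By skew-symmetry, the value of $Q$ at any pair of basis vectors has the form $Q(w,b_j)$ with $j<m$, and these values span $T$. Hence~\eqref{affine} is a surjective affine function of $(\zeta,w_1,\dots,w_{m-1})$. Such a function is open, and the lemma follows.
\end{proof}

\subsection{From products to the inner cone}

\begin{proof}[Proof of Theorem~\ref{cone}]
Put $p=2m$ and $\eta=\xi/p$.

\step{Step 1. Polygonal paths stay in $C$.}
Given $x\in\G$, $u_1,\dots,u_p\in Z$ and $s\in[0,1]$, let $x_0=x$ and
\[
 x_j=x_{j-1}\cdot(su_j),\qquad
 y_j=x_{j-1}\cdot\bigl((p-(j-1)s)\,u_j\bigr),\qquad j=1,\dots,p.
\]
If $x=P$ and $u_1=\dots=u_p=\eta$, then $y_j=P\cdot\xi\in\Int(C)$ for all $j$ and $s$. By continuity and the compactness of $[0,1]$, there are open neighborhoods $W$ of $P$ and $U$ of $\eta$ such that $y_j\in C$ for all $j$ and $s$, whenever $x\in W$ and $u_1,\dots,u_p\in U$. Since $0\le s\le p-(j-1)s$, the point $x_j$ lies on the horizontal segment from $x_{j-1}$ to $y_j$. So $x_{j-1}\in C$ implies $x_j\in C$, and therefore
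\begin{equation}\label{path}
 x\cdot\delta_s(u_1\cdots u_p)=x_p\in C
 \qquad\text{if }x\in W\cap C,\quad u_1,\dots,u_p\in U,\quad 0<s\le1 .
\end{equation}

\step{Step 2. The cone.}
By Lemma~\ref{open} we can choose $\e>0$ such that $B(P,\e)\subset W$ and every point of $B(\xi,\e)$ is a product of $p$ elements of $U$. Then~\eqref{balls} and~\eqref{path} give
\[
 B\bigl(x\cdot(s\xi),\e s\bigr)=x\cdot\delta_sB(\xi,\e)\subset C
 \qquad\text{if }x\in B(P,\e)\cap C,\quad 0<s\le1 .
\]
Finally, for fixed $y$ and $s$, the conditions $x\in B(P,\e)$ and $y\in B(x\cdot(s\xi),\e s)$ are open in $x$. If they hold for some $x\in\overline C$, they hold for some $x\in C$, and so $y\in C$. This proves~\eqref{inclusion}.
\end{proof}

\begin{remark}
The same proof covers the variant mentioned after~\cite[Theorem 1.1]{Mor}. Suppose that $\xi\ne0$ and that $C$ contains, instead of a neighborhood of $P\cdot\xi$, only a $C^1$ hypersurface $\Sigma$ meeting the line $s\mapsto P\cdot(s\xi)$ transversally at that point. Fix $0<s_0<1$. If $W$ and $U$ are small, transversality gives a point $x_{j-1}\cdot(\sigma u_j)\in\Sigma$ with $|\sigma-(p-(j-1)s)|<p(1-s_0)$, for all $j$ and $s$. For $s\le s_0$ we have $\sigma>s$, so this point can replace $y_j$ in Step~1. We obtain~\eqref{inclusion} with the union taken over $0<s\le s_0$.
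\end{remark}

\section{Monotone sets in \texorpdfstring{$\Heis\times\R^k$}{H x Rk}}\label{sec:monotone}

\subsection{Two lemmas on slices}

We use the following result, which played no role in Section~\ref{sec:cones}.

\begin{theorem}[{Cheeger and Kleiner \cite[Theorem 4.3]{CK}}]\label{ck}
If $F\subset\Heis$ is monotone, then $F=\varnothing$, or $F=\Heis$, or $\Pi\subset F\subset\overline\Pi$ for some open half-space $\Pi$.
\end{theorem}

In all three cases $\Int(F)$ is convex in the Euclidean sense and $\partial F$ is nowhere dense. We show that both properties pass to $\Heis\times\R^k$.

\begin{lemma}\label{convex}
If $E\subset\Heis\times\R^k$ is monotone, then $\Int(E)$ is convex in the Euclidean sense.
\end{lemma}

\begin{proof}
Let $P_i=(z_i,u_i,t_i)\in\Int(E)$ for $i=0,1$, let $0<\lambda<1$, and put $R=(1-\lambda)P_0+\lambda P_1$. Replacing $P_0$ and $P_1$ by $P_0+\lambda v$ and $P_1-(1-\lambda)v$, with $v$ small, keeps them in $\Int(E)$ and does not change $R$. So we may assume that $z_0\ne z_1$. Then there are a linear map $L:\R^2\to\R^k$ and a vector $c\in\R^k$ with $Lz_i+c=u_i$ for $i=0,1$. By~\eqref{product}, the affine map $\iota(z,t):=(z,Lz+c,t)$ from $\Heis$ to $\Heis\times\R^k$ satisfies
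\[
 \iota\bigl((z,t)\cdot(s\zeta,0)\bigr)=\iota(z,t)\cdot(s\zeta,sL\zeta,0).
\]
Thus $\iota$ sends horizontal segments to horizontal segments, and $F:=\iota^{-1}(E)$ is monotone in $\Heis$. The points $(z_i,t_i)$ lie in $\Int(F)$, which is convex by Theorem~\ref{ck}. Applying $\iota$, we get $R\in E$.

We have shown that $(1-\lambda)\Int(E)+\lambda\Int(E)\subset E$. The set on the left is open, so it lies in $\Int(E)$.
\end{proof}

\begin{lemma}\label{dense}
If $E\subset\Heis\times\R^k$ is monotone, then $\partial E$ is nowhere dense.
\end{lemma}

\begin{proof}
We argue by induction on $k$; the case $k=0$ follows from Theorem~\ref{ck}. Write $\Heis\times\R^k=\G'\times\R$ with $\G'=\Heis\times\R^{k-1}$. Let $V\subset\G'$ be a nonempty open set and $I$ a nonempty open interval. We must find a point of $V\times I$ outside the closed set $\partial E$.

Take three distinct numbers $c_1,c_2,c_3\in I$. The slices $\{x\in\G':(x,c_i)\in E\}$ are monotone in $\G'$. By the inductive hypothesis, some open Euclidean ball $D\subset V$ misses their three boundaries. Each set $D\times\{c_i\}$ then lies in $E$ or in $E^c$, and two of them, corresponding to $c_i<c_j$ say, lie in the same one. The lines $\{x\}\times\R$ are horizontal, so the open set $D\times\mathopen]c_i,c_j\mathclose[$ lies entirely in $E$ or entirely in $E^c$. It therefore misses $\partial E$.
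\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{monotone}]
The disjoint open sets $\Int(E)$ and $\Int(E^c)$ are convex by Lemma~\ref{convex}, applied to $E$ and to $E^c$. Their union is dense by Lemma~\ref{dense}. Recall that an open convex set is the interior of its closure. If one of the two sets were empty, the other would therefore be the whole space, contrary to the hypothesis. So both are nonempty, and a hyperplane separates them. Each is then contained in one of the two open half-spaces and dense in it, hence equal to it.
\end{proof}

\end{document}
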